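\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\DeclareMathOperator{\var}{var}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\WW{\mathcal{W}}
\def\one{\mathbf{1}}

\begin{document}

\title{Gumbel law for the largest gap\\ in one-dimensional Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles in thermal equilibrium on a circle of length $N$. Any two of them repel each other through a convex potential decaying like $|x|^{-s}$. We determine the sizes and positions of the largest gaps between neighbours as $N\to\infty$.

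For every $s>0$ and every temperature, the centred and rescaled gaps converge to a Poisson process, so the maximal gap has Gumbel fluctuations. Its size is of order $(\ln N)^{1/(2-s)}$ for $s<1$, $\ln N/\ln\ln N$ for $s=1$, and $\ln N$ for $s>1$. We identify the constants. For $s\le1$ they are explicit and depend on the potential only through its tail. The proof drives two versions of the gas by the same Brownian motion and uses no exact solvability.
\end{abstract}

\section{Introduction}

Particles on a line with pair repulsion $|x|^{-s}$ form one of the basic families of models in statistical mechanics. The family contains charges in a thin wire ($s=1$) and parallel dipoles ($s=3$), and its limit $s\to0$ is the log-gas of random matrix theory. For $s\le1$ the interaction is not integrable at infinity. We refer to \cite{Lewin} for a survey.

The typical behaviour of these Riesz gases is by now quite well understood. In the long range case $0<s<1$, infinite volume states were studied in \cite{DV}. Boursier proved near-optimal rigidity and a central limit theorem \cite{Bou1}, as well as polynomial decay of the correlations between gaps \cite{Bou2}.

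Much less is known about extremes. The question of the largest gap was raised by Diaconis \cite{Dia} for random unitary matrices. Ben Arous and Bourgade \cite{BAB} found its leading order for the CUE and the GUE, and Feng and Wei \cite{FW} proved the Gumbel law. It was extended to Hermitian Wigner matrices in \cite{Bourgade,LLM} and to unitary-invariant ensembles in \cite{Cha}. These results rest on a determinantal structure or on comparison with a model that has one, an obstacle stressed in \cite{LLM}. There is also a recent analogue for zeros of Gaussian processes \cite{FM}. The Riesz gas is neither determinantal nor Gaussian. To our knowledge, neither the limit law of its largest gap nor the leading constant was known for any $s>0$. In this paper we obtain both, for all $s>0$ and all temperatures.

To define the model, number the links between consecutive particles by $a\in\Z_N=\Z/N\Z$. The vector of their lengths, the gaps, lies in the simplex
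\[
\Delta:=\Big\{x\in(0,\infty)^{\Z_N}:\ \sum_a x_a=N\Big\}.
\]
An {\it arc} $I$ is a sequence of consecutive links $i,\dots,i+l-1$, where $i\in\Z_N$ and $|I|:=l\ge1$. It may wind around the circle. For any vector $x$ we write $x_I:=x_i+\dots+x_{i+l-1}$. Given a pair potential $U$, the energy is
\begin{equation}\label{eqn:H}
H(x):=\sum_I\big(U(x_I)-U(|I|)\big).
\end{equation}
Thus every particle interacts with all periodic images of the others. For $\beta>0$, let $\gamma=(\gamma_a)$ be a random vector with density proportional to $e^{-\beta H}$ on $\Delta$. For $U(x)=x^{-s}$ this is the vector of gaps of the circular Riesz gas, starting from a uniformly chosen particle.

Our method comes from the work of Aurzada, Betz and Lifshits \cite{ABL} on the rupture of a slowly stretched chain of finitely many Brownian particles. They drive the chain and its linearisation by the same noise, so that the difference obeys an equation without noise. They show that this difference is small on the scale of the Gumbel fluctuations. The limit law is then transferred from one system to the other by moving the break threshold slightly up and down.

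We use this scheme to prove independence. The two systems are now the gas with and without a few distant gaps forced to be large. We show that, under a common noise, this forcing changes a given gap only by $N^{-c}$ on average, even when that gap is itself forced to be large. A shift of the threshold then shows that exceedances of probability $1/N$ factorise. The estimate of the difference in \cite{ABL} needs small noise and the spectral gap of a discrete Laplacian, and we have neither. We replace them by Widman's hole-filling argument \cite{Wid}, applied to the expected energy of the difference.

Several other ingredients have a history. Coupling convex gradient systems through their noise was used by Funaki and Spohn \cite{FS}. Regularity of the resulting nonlocal equation is central to the proof of gap universality for log-gases in \cite{EY}. Convexity in the gap variables is exploited in \cite{Bou1,Bou2}, and for log-gases in \cite{Joh}. The covariance bounds of \cite{Bou2} are the closest precedent for Theorem~\ref{thm:factor} below. They concern correlations between two gaps, whereas a Poisson limit requires the joint factorisation of any number of rare events, together with sharp tail estimates.

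We close by listing what is not done here. Our centring is a quantile of the law of one gap, and we compute only its leading order. The proof uses $s>0$ both to exclude very small gaps and to sum the long range terms, so it does not cover $s\le0$. Finally, we do not treat gases in a confining potential.

\section{Main result}

Fix $s>0$ and $\beta>0$. The potential is subject to the following condition, which $U(x)=x^{-s}$ satisfies.\\[2mm]
\noindent{\bf Assumption R.} The function $U\in C^2(0,\infty)$ tends to zero at infinity. The function $x^{s+2}U''(x)$ is bounded above and below by positive constants, and tends to $s(s+1)$ as $x\to\infty$.\\[2mm]
In particular, $U$ and $-U'$ are comparable to $x^{-s}$ and $x^{-s-1}$, and $-U'(x)\sim sx^{-s-1}$ at infinity. Since $|x_I-|I||\le N$, the series \eqref{eqn:H} converges locally uniformly on $\Delta$, together with its first two derivatives along $\Delta$. The function $H$ is convex, tends to infinity at the boundary, and is invariant under cyclic shifts. Hence $\E\gamma_a=1$. We define
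\begin{align}
c_s&:=2^{s-3}\sqrt\pi\,\sin\Big(\frac{\pi s}2\Big)\,\frac{\Gamma(\frac{1-s}2)}{\Gamma(2-\frac s2)}\qquad(s<1),\label{eqn:cs}\\
p_N&:=\sum_{l\ge1}l\;\E|U'(\gamma_1+\dots+\gamma_l)|\qquad(s>1).\nonumber
\end{align}
The number $p_N$ is the mean force transmitted across a link, that is, the pressure. We will see that it stays in a compact subset of $(0,\infty)$. Set
\[
\begin{array}{c|c|c|c}
 &\Psi(t)&\bar u_N&b_N\\ \hline
s<1&\beta c_s\,t^{2-s}&\big(\frac{\ln N}{\beta c_s}\big)^{\frac1{2-s}}&(2-s)(\beta c_s)^{\frac1{2-s}}(\ln N)^{\frac{1-s}{2-s}}\\[2mm]
s=1&\beta\,t\ln t&\frac{\ln N}{\beta\ln\ln N}&\beta\ln\ln N\\[2mm]
s>1&\beta p_N\,t&\frac{\ln N}{\beta p_N}&\beta p_N
\end{array}
\]
and define $u_N$ by $\P(\gamma_0>u_N)=1/N$.

\begin{thm}\label{thm:main}
Let $s>0$, $\beta>0$, and let $U$ satisfy Assumption R. As $N\to\infty$, we have $u_N\sim\bar u_N$, and
\[
\Xi_N:=\sum_{a=0}^{N-1}\delta_{(a/N,\;b_N(\gamma_a-u_N))}
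\]
converges in distribution to a Poisson process on $[0,1]\times(-\infty,\infty]$ with intensity $\dd z\,e^{-r}\dd r$. In particular, the $k$-th largest gap $\gamma^{(k)}$ satisfies
\[
\P\big(b_N(\gamma^{(k)}-u_N)\le r\big)\to\exp(-e^{-r})\sum_{j=0}^{k-1}\frac{e^{-jr}}{j!},\qquad r\in\R .
\]
The positions of the $k$ largest gaps are asymptotically uniform, independent of each other, and independent of the sizes.
\end{thm}

{\bf Remark.} For $s\le1$, the quantities $\bar u_N$ and $b_N$ do not depend on the behaviour of $U$ at finite distances. As a check on \eqref{eqn:cs}, note that $(x^{-s}-1)/s\to-\ln x$ and $c_s/s\to\pi^2/16$ as $s\to0$. This agrees with the exponent $\beta\lambda^2/64$, $\lambda=2\pi t$, of the gap probability of the log-gas \cite{VV}.
\medskip

The proof has two steps. The first finds the cost of large gaps, and shows that there is no saving, to leading order, in placing several of them close together.

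\begin{thm}\label{thm:tail}
Fix $k\ge1$ and let $t,N\to\infty$ with $t\le N^{1/3}$. Then
\begin{equation}\label{eqn:one}
-\ln\P(\gamma_0>t)=(1+o(1))\Psi(t),
\end{equation}
and, uniformly over distinct links $j_1,\dots,j_k$,
\begin{equation}\label{eqn:many}
-\ln\P(\gamma_{j_1}>t,\dots,\gamma_{j_k}>t)\ge(k-o(1))\Psi(t).
\end{equation}
\end{thm}

The second step shows that distant gaps decouple. The error is multiplicative, although the expectations may be smaller than any power of $N$.

\begin{thm}\label{thm:factor}
Fix $k\ge1$. There is $c>0$ such that the following holds, uniformly in the links and functions involved. Let $j_0,\dots,j_k$ have mutual distances at least $\sqrt N$ in $\Z_N$. Let $\Phi_0,\dots,\Phi_k\in C^2[0,N]$ be convex, with $0\le\Phi_m\le(\ln N)^5$ and $|\Phi_m'|\le(\ln N)^5$. Then
\[
\E\prod_{m=0}^ke^{-\Phi_m(\gamma_{j_m})}=\big(1+O(N^{-c})\big)\prod_{m=0}^k\E e^{-\Phi_m(\gamma_0)}.
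\]
\end{thm}

We prove Theorem~\ref{thm:tail} in Section~\ref{sec:tail} and Theorem~\ref{thm:factor} in Section~\ref{sec:compare}. They are combined in Section~\ref{sec:poisson}. The lemmas stated along the way are proved in Section~\ref{sec:aux}. Constants $c,C>0$ may change from line to line and do not depend on $N$ or $t$.

\section{The probability of large gaps}\label{sec:tail}

We measure the distance between configurations by the convexity remainders
\begin{align*}
D(y,x)&:=U(y)-U(x)-U'(x)(y-x)=\int_x^y(y-z)U''(z)\dd z\ge0,\\
D_H(y,x)&:=H(y)-H(x)-\nabla H(x)\cdot(y-x)=\sum_ID(y_I,x_I).
\end{align*}
Here and below, $\nabla$ is the gradient along $\Delta$. Assumption R gives
\begin{align}
D(y,x)&\le C_\eps\min\{x^{-1-s}|y-x|,\;x^{-2-s}(y-x)^2\}&&\text{if }y\ge\eps x,\label{eqn:Dup}\\
D(y,x)&\ge c\,x^{-1-s}(y-2x)&&\text{if }y\ge2x.\label{eqn:Dlow}
\end{align}
We need three auxiliary results. Part (a) of the first is a form of the transport inequality for log-concave measures, see \cite{BL,CE}.

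\begin{lem}\label{lem:transport}
{\rm(a)} If $B$ is a compact subset of $\overline\Delta$ that meets $\Delta$, then
\[
-\ln\P(\gamma\in B)\ge\beta\,\E\inf_{y\in B\cap\Delta}D_H(y,\gamma).
\]
{\rm(b)} Given $\theta_a\in(0,1]$ for $a\ne0$, define $T:\Delta\to\Delta$ by $(Tx)_a=\theta_ax_a$ for $a\neq0$ and $(Tx)_0=x_0+\sum_{a\ne0}(1-\theta_a)x_a$. Then for every Borel set $B$,
\[
-\P(T\gamma\in B)\ln\P(\gamma\in B)\le\beta\,\E D_H(T\gamma,\gamma)+\sum_{a\ne0}(\theta_a-1-\ln\theta_a)+\ln2.
\]
\end{lem}

\begin{lem}\label{lem:apriori}
The function $t\mapsto-\ln\P(\gamma_0>t)$ is convex. For all $\lambda\in\R^{\Z_N}$, all arcs $I$, all $z,\delta>0$ and all $q\in\R$,
\begin{gather*}
\var\Big(\sum_a\lambda_a\gamma_a\Big)\le C\sum_a\lambda_a^2,\qquad
\P\big(|\gamma_I-|I||>z\sqrt{|I|}\big)\le Ce^{-cz},\\
\P(\gamma_0\le\delta)\le Ce^{-c\delta^{-s}},\qquad \E\gamma_I^q\le C_q|I|^q .
\end{gather*}
\end{lem}

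For $s<1$ the cost of a gap is given by a continuum problem. Let $D_*$ be the function $D$ of the potential $x^{-s}$, with $D_*(0,x)=\infty$. For nondecreasing $Y:\R\to\R$ put
\[
J(Y):=\iint_{a<b}D_*\big(Y(b)-Y(a),\,b-a\big)\dd a\dd b .
\]

\begin{lem}\label{lem:var}
Let $0<s<1$.

{\rm(a)} If $Y$ has jumps of sizes $t_1,\dots,t_n$ at distinct points, then $J(Y)\ge c_s\sum_it_i^{2-s}$.

{\rm(b)} For each $\eps>0$ there is a $Y$ with $J(Y)\le c_s+\eps$ and the following properties. It equals the identity outside a compact set and has a jump larger than $1$ at the origin. Elsewhere it is continuous, with a piecewise continuous derivative $\theta$ satisfying $0<\inf\theta\le\sup\theta\le1$.
\end{lem}

\begin{proof}[ of Theorem~\ref{thm:tail}]
It suffices to prove \eqref{eqn:many} and the upper bound on $-\ln\P(\gamma_0>t)$. Let $B:=\{y\in\overline\Delta:y_{j_1},\dots,y_{j_k}\ge t\}$.

{\sl Step 1. The pressure, $s\ge1$.} Put $p(t):=\sum_{l\le t}l\,\E|U'(\gamma_1+\dots+\gamma_l)|$. By Lemma~\ref{lem:apriori}, the $l$-th term is at most $Cl^{-s}$, and it is equivalent to $sl^{-s}$ as $l\to\infty$, uniformly in $N$. The first term is at least $c$, since $\P(\gamma_0\le2)\ge1/2$. Thus $p(t)\sim\ln t$ for $s=1$. For $s>1$ we get $c\le p_N\le C$ and $p(t)\sim p_N$. In both cases,
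\[
\beta\,t\,p(t)\sim\Psi(t),\qquad t^{2-s}+\sum_{l\le t}l^{1-s}=o(\Psi(t)).
\]

{\sl Step 2. Proof of \eqref{eqn:many} for $s\ge1$.} Let $y\in B\cap\Delta$.If an arc $I$ with $|I|\le t$ contains $n\ge1$ of the links $j_m$, then $y_I\ge nt$. As $U\ge0$, this gives
\[
D(y_I,\gamma_I)\ge nt|U'(\gamma_I)|-U(\gamma_I)-\gamma_I|U'(\gamma_I)|\ge n\big(t|U'(\gamma_I)|-C\gamma_I^{-s}\big).
\]
Each link lies in $l$ arcs of length $l$. Hence Lemma~\ref{lem:transport}(a) yields
\[
-\ln\P(\gamma\in B)\ge\beta k\Big(t\,p(t)-C\sum_{l\le t}l^{1-s}\Big)=(k-o(1))\Psi(t).
\]

{\sl Step 3. Proof of \eqref{eqn:one} for $s\ge1$.} Apply Lemma~\ref{lem:transport}(b) with $\theta_a=1-\eta$, where $\eta:=t/(N-1)$. Then $(T\gamma)_0>t$ always, and the sum over $a$ is $O(t^2/N)$. If $I$ passes $n_I$ times over the link $0$, then
\[
(T\gamma)_I-\gamma_I=\eta(Nn_I-\gamma_I),
\]
which has modulus at most $\eta N\sim t$. Also $(T\gamma)_I\ge\gamma_I/2$. We split $\E D_H(T\gamma,\gamma)$ into three parts.

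Arcs with $n_I=0$ have $|I|<N$. By \eqref{eqn:Dup} they contribute at most $C\eta^2N\sum_{l<N}l^{-s}=o(1)$. For arcs with $n_I\ge1$ and $|I|\le t$ we use that $D(y,x)\le|U'(x)|(y-x)$ when $y\ge x$. They contribute at most $\eta Np(t)$. The remaining arcs contribute at most $C\sum_{l>t}l\cdot t^2l^{-2-s}\le Ct^{2-s}$, again by \eqref{eqn:Dup}. Step 1 finishes the proof.

{\sl Step 4. Proof of \eqref{eqn:many} for $s<1$.} Call $x\in\Delta$ {\it even} if $|x_I-|I||\le t^{3/4}$ for all arcs $I$ that stay within distance $t^{9/8}$ of one of the links $j_m$. By Lemma~\ref{lem:apriori} and a union bound, $\gamma$ is even with probability tending to one. In view of Lemma~\ref{lem:transport}(a), it is enough to show that
\begin{equation}\label{eqn:liminf}
\liminf\,t^{s-2}D_H(y,x)\ge kc_s
\end{equation}
along any sequence of parameters, links, even $x$ and $y\in B\cap\Delta$.

Pass to a subsequence along which the left side converges. We may assume that the limit is finite, and that the distances between the $j_m$, divided by $t$, converge in $[0,\infty]$. Group together the links whose rescaled distances stay bounded. Consider one group and a link $j$ in it. We may assume that the rescaled signed offsets from $j$ within the group converge.

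Let $Y_t(a)$ be $t^{-1}$ times the signed sum of the gaps of $y$ from $j$ to $j+\lfloor at\rfloor$. These are nondecreasing functions. They are bounded on each interval $[-L,L]$, as we see by applying \eqref{eqn:Dlow} to the arcs that start in $j+[-2Lt,-Lt]$ and end in $j+[Lt,2Lt]$. By Helly's theorem, a further subsequence converges pointwise to some $Y$. If $n$ links of the group have the same limiting offset, then $Y$ has a jump of size at least $n$ there.

The corresponding functions for $x$ converge to the identity, because $x$ is even. Moreover, $t^{s+2}U''(tz)\to s(s+1)z^{-s-2}$. By the integral formula for $D$ and Fatou's lemma, the arcs inside $j+[-Lt,Lt]$ contribute to \eqref{eqn:liminf} at least the part of $J(Y)$ coming from $[-L,L]^2$. These windows are eventually disjoint for different groups. Let $L\to\infty$. Then Lemma~\ref{lem:var}(a) and $n^{2-s}\ge n$ give \eqref{eqn:liminf}.

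{\sl Step 5. Proof of \eqref{eqn:one} for $s<1$.} Take $Y$ and $\theta$ from Lemma~\ref{lem:var}(b), with $\theta=1$ outside $[-L,L]$. Constants may now depend on $Y$. Apply Lemma~\ref{lem:transport}(b) with $\theta_a:=\theta(a/t)$ for $-N/2<a\le N/2$, using right limits at discontinuities. The sum over $a$ is $O(t)=o(t^{2-s})$.

The jump of $Y$ equals $\int(1-\theta)$. So the variance bound of Lemma~\ref{lem:apriori} gives $\P((T\gamma)_0>t)\to1$. It also shows that, for the arc $I$ from $\lfloor at\rfloor$ to $\lfloor bt\rfloor$ with $a<b$ both nonzero,
\begin{equation}\label{eqn:lln}
t^sD\big((T\gamma)_I,\gamma_I\big)\to D_*\big(Y(b)-Y(a),b-a\big)\quad\text{in probability}.
\end{equation}
Put $\xi:=T\gamma-\gamma$ and $S:=\sum_{|a|\le Lt}\gamma_a$. We have
\[
(T\gamma)_I\ge c\gamma_I,\qquad|\xi_I|\le S,\qquad|\xi_I|\le\gamma_I+S\one_{\{0\in I\}}.
\]
Further, $\xi_I=0$ unless an endpoint of $I$ is within distance $Lt+1$ of $0$. This leaves $O(t)$ arcs of each length. By \eqref{eqn:Dup}, H\"older's inequality and Lemma~\ref{lem:apriori}, the arcs with $|I|\le\delta t$ and those with $|I|\ge t/\delta$ contribute to $\E D_H(T\gamma,\gamma)$ at most
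\[
C\sum_{l\le\delta t}t\,l^{-s}+C\sum_{l\ge t/\delta}t^3l^{-2-s}\le C(\delta^{1-s}+\delta^{1+s})\,t^{2-s}.
\]
For the other arcs, the left side of \eqref{eqn:lln} is bounded in $L^2$ and $(a,b)$ ranges over a bounded set. Their contribution is therefore at most $(J(Y)+o(1))t^{2-s}$. Now let $\delta\to0$, and then $\eps\to0$.
\end{proof}

\section{Comparing two gases driven by the same noise}\label{sec:compare}

In this section we prove Theorem~\ref{thm:factor}. By shift invariance we may take $j_0=0$. For $\lambda\in[0,1]$, let $\nu_1$ and $\nu_2$ be the probability measures on $\Delta$ with densities proportional to $e^{-V_1}$ and $e^{-V_2}$, where
\[
V_1(x):=\beta H(x)+\lambda\Phi_0(x_0),\qquad V_2(x):=V_1(x)+\sum_{m=1}^k\Phi_m(x_{j_m}).
\]
All estimates will be uniform in $\lambda$. For $x,y\in\Delta$ write
\[
v:=y-x,\qquad\omega_I:=\int_0^1U''(x_I+\tau v_I)\dd\tau,\qquad\EE:=\sum_I\omega_Iv_I^2 .
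\]
Running the Langevin dynamics of $V_1$ and $V_2$ with the same Brownian motion gives the following coupling.

\begin{lem}\label{lem:coupling}
There is a coupling $\pi$ of $x\sim\nu_1$ and $y\sim\nu_2$ such that, for every $\chi\in\R^{\Z_N}$,
\begin{equation}\label{eqn:identity}
\mathbb E_\pi\Big[\beta\sum_I\omega_Iv_I\xi_I+\lambda\big(\Phi_0'(y_0)-\Phi_0'(x_0)\big)\xi_0+\sum_{m=1}^k\Phi_m'(y_{j_m})\xi_{j_m}\Big]=0,
\end{equation}
where $\xi_a:=\chi_av_a-\bar v$ and $\bar v:=N^{-1}\sum_a\chi_av_a$.
\end{lem}

We will use \eqref{eqn:identity} on a set of regular configurations. Put $\Lambda:=\exp(\sqrt{\ln N})$, so that $\Lambda=N^{o(1)}$. Call $x$ {\it good} if
\[
x_a\ge1/\Lambda\ \text{ for all }a,\qquad|x_I-|I||\le\tfrac12\max(|I|,\Lambda)\ \text{ for all }I.
\]
Let $\GG$ be the event that $x$ and $y$ are both good. On $\GG$, for large $N$, we have $|v_a|\le\Lambda$ and
\begin{equation}\label{eqn:omega}
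c\max(|I|,\Lambda)^{-2-s}\le\omega_I\le C|I|^{-2-s}\big(1+\Lambda^{2+s}\one_{\{|I|<\Lambda\}}\big).
\end{equation}

Next we localise the energy $\EE$. Let $K_n:=\{-n,\dots,n-1\}$. Call an arc {\it inner} if it lies in $K_{\lfloor N/4\rfloor}$, and regard inner arcs as intervals of integers. For such an arc, let $\rho_I$ be the smallest power of two with $I\subset K_{\rho_I}$. For a power of two $\rho$, define the following sums over inner arcs:
\[
\EE_\rho:=\sum_{\rho_I\le\rho}\omega_Iv_I^2,\qquad\FF_\rho:=\sum_{\rho_I>\rho}(\rho/\rho_I)^{s/2}\omega_Iv_I^2 .
\]
The main deterministic estimate is as follows. Set $\sigma:=\min(s,1)$.

\begin{lem}\label{lem:cutoff}
Let $N$ be large and let $\rho\in[N^{\sigma/16},N^{\sigma/8}]$ be a power of two. Define $\xi$ as in Lemma~\ref{lem:coupling} with
$\chi:=\rho^{-1}\sum_{n=\rho}^{2\rho-1}\one_{K_n}$. Then on $\GG$,
\[
\sum_I\omega_Iv_I\xi_I\ge\EE_\rho-C\,\FF_\rho^{1/2}\EE_{2\rho}^{1/2}-N^{-\sigma/3}\EE^{1/2}.
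\]
\end{lem}

The point is that $C$ contains no power of $\Lambda$, although the weights $\omega_I$ of short arcs are controlled only up to such powers.
\medskip

\begin{proof}[ of Theorem~\ref{thm:factor}]

{\sl Step 1. The complement of $\GG$.} For $|I|>N$, the difference $x_I-|I|$ is zero or equals the same quantity for an arc shorter than $N$. So by Lemma~\ref{lem:apriori}, $\gamma$ is good except with probability at most $CN^2\exp(-c\Lambda^{\min(s,1/2)})$. The densities of $\nu_1$ and $\nu_2$ with respect to the law of $\gamma$ are at most $\exp((k+1)(\ln N)^5)$.

For $0\le\chi\le1$, all terms in \eqref{eqn:identity} are bounded by $N^C\sum_a(x_a^{-2-s}+y_a^{-2-s})$. The second moment of this sum is at most $\exp(C(\ln N)^5)$. Every positive power of $\Lambda$ exceeds every power of $\ln N$ for large $N$. Hence, by the Cauchy--Schwarz inequality, $\GG^c$ contributes $O(1/N)$ to \eqref{eqn:identity}. Likewise $\mathbb E_\pi[\one_{\GG^c}\max_a|v_a|]=O(1/N)$.

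{\sl Step 2. The total energy.} Take $\chi\equiv1$, so that $\xi=v$. The middle term of \eqref{eqn:identity} is nonnegative, by convexity of $\Phi_0$. Thus
\begin{equation}\label{eqn:total}
\beta\,\mathbb E_\pi\EE\le k(\ln N)^5\,\mathbb E_\pi\max_a|v_a|\le N^{o(1)}.
\end{equation}

{\sl Step 3. Hole filling.} Take $\rho$ and $\chi$ as in Lemma~\ref{lem:cutoff}. Then $\xi_0=v_0-\bar v$ and $\xi_{j_m}=-\bar v$ for $m\ge1$. On $\GG$ we have $|\bar v|\le4\rho\Lambda/N$. By convexity of $\Phi_0$ again, the terms of \eqref{eqn:identity} involving the functions $\Phi_m$ add up to at least $-N^{-1/2}$ on $\GG$. Put
\[
e_\rho:=\mathbb E_\pi[\one_\GG\EE_\rho],\qquad f_\rho:=\mathbb E_\pi[\one_\GG\FF_\rho],\qquad Q_\rho:=e_\rho+f_\rho.
\]
Lemma~\ref{lem:cutoff}, Step 1 and \eqref{eqn:total} give, for large $N$,
\[
e_\rho\le C\sqrt{f_\rho\,e_{2\rho}}+N^{-\sigma/4}.
\]
Since $e_{2\rho}\le2^{s/2}Q_\rho$, it follows that $Q_\rho\le f_\rho+C\sqrt{f_\rho Q_\rho}+N^{-\sigma/4}$, and so $Q_\rho\le Cf_\rho+2N^{-\sigma/4}$.

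An inner arc enters $Q_\rho$ with the weight $\min(1,(\rho/\rho_I)^{s/2})$. As $\rho$ and $\rho_I$ are powers of two, $Q_{2\rho}-Q_\rho=(2^{s/2}-1)f_\rho$. Therefore $Q_\rho\le C(Q_{2\rho}-Q_\rho)+2N^{-\sigma/4}$, that is,
\[
Q_\rho\le\vartheta\,Q_{2\rho}+2N^{-\sigma/4},\qquad\vartheta:=\frac C{1+C}<1.
\]
We iterate this over all powers of two in $[N^{\sigma/16},N^{\sigma/8}]$, whose number is at least $c\ln N$. At the largest scale we use \eqref{eqn:total}. We obtain $Q_\rho\le N^{-c}$ for the smallest $\rho$. The arc consisting of the link $0$ has $\omega_I\ge c\Lambda^{-2-s}$ on $\GG$. Hence, with a smaller $c$,
\begin{equation}\label{eqn:close}
\mathbb E_\pi|y_0-x_0|\le N^{-c}.
\end{equation}

{\sl Step 4. Interpolation.} Let $Z_i(\lambda):=\int_\Delta e^{-V_i}$. By \eqref{eqn:close},
\[
\Big|\frac{\mathrm d}{\mathrm d\lambda}\ln\frac{Z_2(\lambda)}{Z_1(\lambda)}\Big|=\big|\mathbb E_\pi[\Phi_0(x_0)-\Phi_0(y_0)]\big|\le(\ln N)^5N^{-c}.
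\]
Integration over $\lambda\in[0,1]$ gives, with a smaller $c$,
\[
\E\prod_{m=0}^ke^{-\Phi_m(\gamma_{j_m})}=\big(1+O(N^{-c})\big)\;\E e^{-\Phi_0(\gamma_0)}\;\E\prod_{m=1}^ke^{-\Phi_m(\gamma_{j_m})}.
\]
The theorem follows by induction on $k$.
\end{proof}

\section{The largest gaps of the gas}\label{sec:poisson}

\begin{proof}[ of Theorem~\ref{thm:main}]

{\sl Step 1. One gap.} Put $q:=\max(2-s,1)$. For fixed $\lambda>0$ we have $\Psi(\lambda\bar u_N)\sim\lambda^q\ln N$. Thus \eqref{eqn:one} gives $u_N\sim\bar u_N$, and also
\[
h_N(\lambda):=-\frac{\ln\P(\gamma_0>\lambda u_N)}{\ln N}\to\lambda^q .
\]
The functions $h_N$ are convex by Lemma~\ref{lem:apriori}, and $h_N(1)=1$. Their difference quotients at $1$ are monotone. Consequently $(h_N(1+\eps_N)-1)/\eps_N\to q$ for any nonzero $\eps_N\to0$. Since $b_Nu_N\sim q\ln N$, we obtain
\begin{equation}\label{eqn:marginal}
N\,\P(\gamma_0>u_N+r_N/b_N)\to e^{-r}\qquad\text{whenever }r_N\to r\in\R.
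\end{equation}

{\sl Step 2. Distant gaps.} We now shift the thresholds, as in \cite{ABL}. Let
\[
g_t(z):=\frac1{1+\exp(-(\ln N)^3(z-t))},\qquad\delta:=\frac1{\ln N},\qquad\eta:=e^{-(\ln N)^2}.
\]
For $0\le t\le C\ln N$ and large $N$, the function $-\ln g_t$ satisfies the hypotheses of Theorem~\ref{thm:factor}. For all $t$ and $z$,
\[
\one_{\{z>t+\delta\}}-\eta\le g_t(z)\le\one_{\{z>t-\delta\}}+\eta .
\]
Fix $r_1,\dots,r_k\in\R$ and put $t_m:=u_N+r_m/b_N$. Up to $O(\eta)$, the product $\prod_m\one_{\{\gamma_{j_m}>t_m\}}$ lies between $\prod_mg_{t_m+\delta}(\gamma_{j_m})$ and $\prod_mg_{t_m-\delta}(\gamma_{j_m})$. As $\delta b_N\to0$, relation \eqref{eqn:marginal} gives $N\,\E g_{t_m\pm\delta}(\gamma_0)\to e^{-r_m}$. By Theorem~\ref{thm:factor},
\begin{equation}\label{eqn:joint}
N^k\,\P(\gamma_{j_1}>t_1,\dots,\gamma_{j_k}>t_k)\to e^{-r_1-\dots-r_k},
\end{equation}
uniformly over links with mutual distances at least $\sqrt N$.

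{\sl Step 3. Factorial moments.} Let $A$ be a finite union of rectangles in $[0,1]\times(-\infty,\infty]$ that is bounded below, and let $\mathfrak m:=\int_Ae^{-r}\dd z\dd r$. The $k$-th factorial moment of $\Xi_N(A)$ is a sum of probabilities over $k$-tuples of distinct links.

There are $O(N^{k-1/2})$ tuples containing two links at distance less than $\sqrt N$. By \eqref{eqn:many}, each has probability at most $N^{-k+o(1)}$. Their total tends to zero. For the other tuples, \eqref{eqn:joint} and inclusion--exclusion give the probability
\[
N^{-k}\Big(\prod_{m=1}^k\int\one_A(j_m/N,r)e^{-r}\dd r+o(1)\Big).
\]
Thus the factorial moment tends to $\mathfrak m^k$, and $\Xi_N(A)$ is asymptotically Poisson with mean $\mathfrak m$.

By Kallenberg's criterion \cite{Kal}, convergence of $\E\Xi_N(A)$ and $\P(\Xi_N(A)=0)$ for all such $A$ implies convergence of $\Xi_N$ to the simple Poisson process. The other assertions are properties of its $k$ highest points.
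\end{proof}

\section{Auxiliary technical results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:transport}}

(a) The Pr\'ekopa--Leindler inequality (see \cite{BrL}) states the following. If $\lambda\in(0,1)$ and nonnegative measurable functions satisfy $h((1-\lambda)x+\lambda y)\ge f(x)^{1-\lambda}g(y)^\lambda$ for all $x,y$, then $\int h\ge(\int f)^{1-\lambda}(\int g)^\lambda$. Put
\[
m_\lambda(x):=\frac\beta\lambda\inf_{y\in B}\Big[(1-\lambda)H(x)+\lambda H(y)-H((1-\lambda)x+\lambda y)\Big]\ge0,
\]
with $H=\infty$ outside $\Delta$. Take $h=e^{-\beta H}$, $g=\one_Bh$ and $f=h\,e^{\lambda m_\lambda/(1-\lambda)}$ on $\Delta$, and zero elsewhere. Together with Jensen's inequality this gives
\[
1\ge\big(\E e^{\lambda m_\lambda(\gamma)/(1-\lambda)}\big)^{1-\lambda}\,\P(\gamma\in B)^\lambda\ge e^{\lambda\E m_\lambda(\gamma)}\,\P(\gamma\in B)^\lambda .
\]
As $\lambda\downarrow0$, the bracket divided by $\lambda$ increases to $D_H(y,x)$. It is continuous in $y$ on the compact set $B$, with values in $[0,\infty]$. Hence its infimum increases to the infimum of $D_H(\cdot,x)$, and monotone convergence proves (a).

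(b) In the coordinates $(x_a)_{a\ne0}$, the map $T$ is linear with determinant $\prod\theta_a$. The relative entropy of the law of $T\gamma$ with respect to that of $\gamma$ is therefore
\[
\mathcal H=\beta\,\E[H(T\gamma)-H(\gamma)]-\sum_{a\ne0}\ln\theta_a .
\]
The density $e^{-\beta H}$ vanishes at the boundary faster than any power of the smallest gap. Integration by parts gives $\beta\,\E[\nabla H(\gamma)\cdot(T\gamma-\gamma)]=\sum(\theta_a-1)$. Thus $\mathcal H=\beta\,\E D_H(T\gamma,\gamma)+\sum(\theta_a-1-\ln\theta_a)$. Finally, $\mathcal H$ is at least the relative entropy of the two indicators of $B$, which is at least $-\P(T\gamma\in B)\ln\P(\gamma\in B)-\ln2$.

\subsection{Proof of Lemma~\ref{lem:apriori}}

By the Pr\'ekopa--Leindler inequality, linear functionals of $\gamma$ are log-concave, and so is $t\mapsto\P(\gamma_0>t)$. By Borell's lemma \cite{Borell}, any real log-concave $X$ satisfies $\P(|X|>z\,\E|X|)\le Ce^{-cz}$ with universal constants. As $\E\gamma_0=1$, all positive moments of $\gamma_0$ are bounded uniformly in $N$. The Paley--Zygmund inequality then gives $\P(\gamma_0\ge1/2)\ge c$.

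If $y\le\delta\le1/8$ and $x\ge1/2$, then $D(y,x)\ge\delta\int_{2\delta}^{4\delta}U''\ge c\delta^{-s}$. Lemma~\ref{lem:transport}(a) with $B=\{y_0\le\delta\}$ now gives the bound on $\P(\gamma_0\le\delta)$. So $\E\gamma_0^q\le C_q$ for all real $q$. Since $\gamma_I/|I|$ is an average of gaps, Jensen's inequality gives $\E\gamma_I^q\le C_q|I|^q$.

The Brascamp--Lieb inequality \cite{BrL} states that $\var F\le\E[\nabla F\cdot(\nabla^2V)^{-1}\nabla F]$ under a density proportional to $e^{-V}$ with $\nabla^2V>0$ on a convex domain. Keeping only arcs of length one, we have $\xi\cdot\nabla^2H(x)\xi\ge\sum_aU''(x_a)\xi_a^2$ whenever $\sum\xi_a=0$. Therefore
\[
\var\Big(\sum_a\lambda_a\gamma_a\Big)\le\frac1\beta\sum_a\lambda_a^2\,\E\frac1{U''(\gamma_a)}\le C\sum_a\lambda_a^2 .
\]
Full turns around the circle do not change $\gamma_I-|I|$, so $\var\gamma_I\le C|I|$ for every arc. Borell's lemma applied to $\gamma_I-|I|$ gives the remaining bound.

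\subsection{Proof of Lemma~\ref{lem:var}}

Write $w(a):=Y(a)-a$. Call $Y$ {\it regular} if $w$ has compact support and $Y(b)-Y(a)\ge\eps(b-a)$ for some $\eps>0$ and all $a<b$. The image of Lebesgue measure under a regular $Y$ has a density $1+f$, where $f$ is bounded, compactly supported and has integral zero. Put
\[
\WW(f):=\frac12\iint|x-y|^{-s}f(x)f(y)\dd x\dd y .
\]

{\sl Step 1. $J(Y)=\WW(f)$ for regular $Y$.} Restrict the integral $J$ to $[-L,L]^2$ with $L$ large. The terms $(Y(b)-Y(a))^{-s}-(b-a)^{-s}$ give
\[
\WW(f)+\int f(x)\int_{-L}^L|x-y|^{-s}\dd y\dd x .
\]
The inner integral has derivative $(L+x)^{-s}-(L-x)^{-s}$, which tends to zero locally uniformly. As $\int f=0$, the second summand tends to zero. The linear term $s(b-a)^{-1-s}(w(b)-w(a))$ is absolutely integrable, because $w$ has bounded variation and $s<1$. Restricting to $b-a>\delta$ and letting $\delta\to0$, we find that its integral is $\int w(a)[(L-a)^{-s}-(L+a)^{-s}]\dd a$. This also tends to zero.

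{\sl Step 2. The optimal profile.} Let $\alpha:=1-s$, and let $\mathcal L$ be the operator with Fourier multiplier $|\zeta|^\alpha$. The Fourier transform of $|x|^{-s}$ is $\kappa|\zeta|^{-\alpha}$ with $\kappa:=2\Gamma(\alpha)\sin(\pi s/2)$. Thus $\WW(f)=\frac\kappa2\langle f,\mathcal L^{-1}f\rangle$. For an interval $G=(z-\ell,z+\ell)$ put
\[
\varphi_G(x):=\frac{(\ell^2-(x-z)^2)_+^{\alpha/2}}{\Gamma(1+\alpha)} .
\]
Getoor's formula \cite{Get} states that $\mathcal L\varphi_G=1$ on $G$. Outside $\overline G$, the function $-\mathcal L\varphi_G$ is a positive multiple of $\int\varphi_G(y)|x-y|^{-1-\alpha}\dd y$. It is therefore positive and continuous there, of order $\mathrm{dist}(x,G)^{-\alpha/2}$ near $G$ and $|x|^{-1-\alpha}$ at infinity. So $\mathcal L\varphi_G\in L^1\cap L^2$. Its integral is zero, since its Fourier transform vanishes at the origin. A beta integral gives
\begin{equation}\label{eqn:torsion}
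\WW(\mathcal L\varphi_G)=\frac\kappa2\langle\varphi_G,\mathcal L\varphi_G\rangle=\frac\kappa2\int\varphi_G=c_s|G|^{2-s}.
\end{equation}

{\sl Step 3. Proof of (b).} Let $f_*:=-\mathcal L\varphi_{(-1/2,1/2)}$. Put $f_n:=\min(f_*,n)$ on $1/2<|x|<n$, and let $m_n$ be the integral of $f_n$ over this set. Then $m_n\uparrow1$. Set $f_n:=-1$ on $|x|<m_n/2$ and $f_n:=0$ elsewhere. We have $|f_n|\le|f_*|$ and $\WW(|f_*|)<\infty$. So $\WW(f_n)\to c_s$ by dominated convergence and \eqref{eqn:torsion}.

Define an odd function $Y_n$ by $\int_0^{Y_n(a)}(1+f_n)=a$ for $a>0$. It is regular and has the jump $m_n$ at the origin. Its derivative $1/(1+f_n\circ Y_n)$ lies in $[1/(n+1),1]$. By Step 1, $J(Y_n)\to c_s$. Replacing $Y_n(a)$ by $\lambda Y_n(a/\lambda)$ multiplies the jump by $\lambda$ and $J$ by $\lambda^{2-s}$. Taking $n$ large and $\lambda$ slightly above $1/m_n$ proves (b).

{\sl Step 4. Proof of (a) for regular $Y$.} We have $f=-1$ on disjoint intervals $G_i$ of lengths $t_i$. Let $\varphi:=\sum_i\varphi_{G_i}$. By Step 2, $\langle\varphi_{G_i},\mathcal L\varphi_{G_j}\rangle\le0$ for $i\ne j$. Expanding $\WW(f+\mathcal L\varphi)\ge0$ gives
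\[
\WW(f)\ge-\kappa\langle f,\varphi\rangle-\frac\kappa2\langle\varphi,\mathcal L\varphi\rangle\ge\frac\kappa2\sum_i\int\varphi_{G_i}=c_s\sum_it_i^{2-s}.
\]

{\sl Step 5. Proof of (a) in general.} We may assume $J(Y)<\infty$. Write $D_*(y,x)=x^{-s}d(y/x-1)$ with $d(z):=(1+z)^{-s}-1+sz$. The function $d$ is convex, and $d(z)\le Cz^2$ for $|z|\le1/2$. Also $d\ge c\psi$, where $\psi(z):=z^2/(1+|z|)$ is convex.

Let $m$ be the average of $w$ over $[4R,5R]$. The part of $J(Y)$ coming from $|a|\le3R$ and $b\in[4R,5R]$ tends to zero as $R\to\infty$. Jensen's inequality in the variable $b$ therefore gives
\begin{equation}\label{eqn:poincare}
\int_{-3R}^{3R}\psi\Big(\frac{w(a)-m}R\Big)\dd a=o(R^{s-1}).
\end{equation}
Suppose that $|w-m|\ge\delta R$ at a point of $[-2R,2R]$, with $\delta\le1$ fixed. As $Y$ is monotone, $|w-m|\ge\delta R/2$ on an adjacent interval of length $\delta R/2$. This contradicts \eqref{eqn:poincare} for large $R$. Hence
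\begin{equation}\label{eqn:small}
\sup_{[-2R,2R]}|w-m|=o(R),\qquad\int_{-2R}^{2R}(w-m)^2=o(R^{1+s}).
\end{equation}

Fix $\eps\in(0,1)$. Put $\chi(a):=\min(1,(2-|a|/R)_+)$ and
\[
\widetilde Y(a):=a+(1-\eps)\chi(a)(w(a)-m).
\]
For $a<b$, let $a'$ be the one of $a,b$ closer to the origin and $b'$ the other. Then
\[
\frac{\widetilde Y(b)-\widetilde Y(a)}{b-a}-1=(1-\eps)\big(\chi(b')z+z'\big),
\]
where
\[
z:=\frac{w(b)-w(a)}{b-a}\ge-1,\qquad z':=\frac{\chi(b)-\chi(a)}{b-a}\,(w(a')-m).
\]
The term $z'$ vanishes unless $|a'|\le2R$, and it tends to zero uniformly by \eqref{eqn:small}. So $\widetilde Y$ is regular for large $R$. By convexity of $d$,
\[
d\big((1-\eps)(\chi(b')z+z')\big)\le(1-\eps)d(\chi(b')z)+\eps\,d\big((1-\eps)z'/\eps\big)\le d(z)+C_\eps z'^2 .
\]
Since $\int|h|^{-2-s}\min(1,|h|/R)^2\dd h\le CR^{-1-s}$, the second part of \eqref{eqn:small} gives $J(\widetilde Y)\le J(Y)+o(1)$. For large $R$, the function $\widetilde Y$ has the jumps $(1-\eps)t_i$. Apply Step 4, let $R\to\infty$, and then let $\eps\to0$.

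\subsection{Proof of Lemma~\ref{lem:coupling}}

Here $N$ is fixed, and constants $C_N$ may depend on $N$ and the functions $\Phi_m$. Let $W$ be a standard Brownian motion in the hyperplane $\{\sum\xi_a=0\}$. Consider
\[
\mathrm dX^1_\tau=-\nabla V_1(X^1_\tau)\dd\tau+\sqrt2\dd W_\tau,\qquad\mathrm dX^2_\tau=-\nabla V_2(X^2_\tau)\dd\tau+\sqrt2\dd W_\tau,
\]
with initial law $\nu_1\otimes\nu_2$, independent of $W$. The drifts are locally Lipschitz on $\Delta$.

We check that the solutions stay in $\Delta$. Let $x_a$ be the smallest gap of $x$ and $x_b\ge1$ the largest. Differentiate $H$ in the direction that increases $x_a$ and decreases $x_b$. The arc $\{a\}$ contributes at most $-cx_a^{-1-s}$. Only arcs containing $b$ give positive terms. They satisfy $x_I\ge\max(1,|I|-N)$, so these terms sum to at most $C_N$. Thus $|\nabla V_i|\ge cx_a^{-1-s}-C_N$, while the Laplacian of $V_i$ is at most $C_Nx_a^{-2-s}$. It follows that the generator of $X^i$ applied to $V_i$ is bounded above. As $V_i$ tends to infinity at the boundary, the usual Lyapunov criterion excludes explosion. The gradient diffusion $X^i$ therefore preserves $\nu_i$.

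The noise cancels in $v_\tau:=X^2_\tau-X^1_\tau$. The vector $\xi$ is the projection of $(\chi_av_a)$ onto the hyperplane. Hence
\[
\frac{\mathrm d}{\mathrm d\tau}\,\frac12\sum_a\chi_av_{\tau,a}^2=-\xi\cdot\big(\nabla V_2(X^2_\tau)-\nabla V_1(X^1_\tau)\big).
\]
Since $U'(y_I)-U'(x_I)=\omega_Iv_I$, the right side is minus the integrand of \eqref{eqn:identity}. Let $\pi_n$ be the average over $\tau\in[0,n]$ of the law of $(X^1_\tau,X^2_\tau)$. The sum on the left is bounded, so the integral of this integrand against $\pi_n$ is $O(1/n)$.

All $\pi_n$ have the marginals $\nu_1$ and $\nu_2$. They are therefore tight on $\Delta\times\Delta$. The integrand is continuous, and by Lemma~\ref{lem:apriori} it is bounded in $L^2(\pi_n)$ uniformly in $n$. Any weak limit point $\pi$ satisfies \eqref{eqn:identity} for all $\chi$.

\subsection{Proof of Lemma~\ref{lem:cutoff}}

We work on $\GG$ throughout.

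{\sl Step 1. Reduction to inner arcs.} Put $\tilde\xi_I:=\sum_{a\in I}\chi_av_a$ for inner arcs and $\tilde\xi_I:=0$ for all others. An arc with $|I|\le N/5$ that is not inner misses $K_{2\rho}$. So $\xi_I-\tilde\xi_I=-\bar v|I|$ whenever $|I|\le N/5$. For longer arcs, use $\sum_a\xi_a=0$ and $\sum_a|\chi_av_a|\le4\rho\Lambda$. In all cases,
\[
|\xi_I-\tilde\xi_I|\le C\rho\Lambda\min(|I|/N,1).
\]
By \eqref{eqn:omega},
\[
\sum_I\omega_I(\xi_I-\tilde\xi_I)^2\le N^{1+o(1)}\rho^2\sum_{l\ge1}l^{-2-s}\min(l/N,1)^2\le\rho^2N^{-\sigma+o(1)}\le N^{-2\sigma/3}.
\]
By the Cauchy--Schwarz inequality, replacing $\xi$ by $\tilde\xi$ costs at most $N^{-\sigma/3}\EE^{1/2}$.

{\sl Step 2. A bound on increments.} We claim that every interval $I\subset K_{2\rho}$ satisfies
\begin{equation}\label{eqn:morrey}
v_I^2\le C\big(|I|^s+\Lambda^{2+s}\big)\EE_{2\rho}.
\end{equation}
Let $w_0=0,w_1,\dots,w_l=v_I$ be the partial sums of $v$ along $I$, where $l=|I|$. Let $\bar w_n$ be the average of the first $\min(2^n,l+1)$ of them. Each difference $w_i-w_j$ with $i>j$ is the sum of $v$ over a subarc of $I$. For $2^n\le l$, Jensen's inequality and the lower bound in \eqref{eqn:omega} give
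\[
(\bar w_{n+1}-\bar w_n)^2\le4^{-n}\sum_{i,j<\min(2^{n+1},\,l+1)}(w_i-w_j)^2\le C\,4^{-n}\max(2^n,\Lambda)^{2+s}\,\EE_{2\rho}.
\]
We take square roots and sum over $n$, using $s>0$. This shows that $w_0$ differs from the average of all the $w_i$ by at most $C(l^{s/2}+\Lambda^{1+s/2})\EE_{2\rho}^{1/2}$. The same holds for $w_l$ by symmetry, which proves \eqref{eqn:morrey}.

{\sl Step 3. The error caused by the cut-off.} For an inner arc we have
\[
\tilde\xi_I=\frac1\rho\sum_{n=\rho}^{2\rho-1}v_{I\cap K_n}=\alpha_Iv_I+r_I .
\]
Here $\alpha_I\in[0,1]$ is the fraction of the indices $n$ with $I\subset K_n$, and $r_I$ collects the other terms. If $\rho_I\le\rho$, then $\alpha_I=1$ and $r_I=0$. Hence, by the Cauchy--Schwarz inequality,
\[
\sum_I\omega_Iv_I\tilde\xi_I\ge\EE_\rho-\FF_\rho^{1/2}\Sigma^{1/2},\qquad\Sigma:=\sum_{\rho_I>\rho}(\rho_I/\rho)^{s/2}\omega_Ir_I^2 .
\]
It remains to show that $\Sigma\le C\EE_{2\rho}$.

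Let $l=|I|$. There are at most $l$ indices $n$ for which $I\cap K_n$ is neither empty nor all of $I$. Each such intersection is an interval in $K_{2\rho}$ of length at most $\min(l,4\rho)$. By \eqref{eqn:morrey},
\[
r_I^2\le C\min(l/\rho,1)^2\big(\min(l,\rho)^s+\Lambda^{2+s}\big)\EE_{2\rho}.
\]
Only arcs meeting $K_{2\rho}$ contribute. There are at most $l+4\rho$ of them of length $l$, and they satisfy $\rho_I\le2(l+2\rho)$.

Put $\Lambda':=\Lambda^{(2+s)/s}$, so that $\Lambda\le\Lambda'=N^{o(1)}$. By \eqref{eqn:omega}, the arcs with $l<\Lambda'$ contribute at most $N^{o(1)}\rho^{-1}\EE_{2\rho}\le\EE_{2\rho}$. For $l\ge\Lambda'$ we have $\omega_I\le Cl^{-2-s}$ and $\Lambda^{2+s}\le\min(l,\rho)^s$. These arcs contribute at most
\[
C\,\EE_{2\rho}\Big(\sum_{l\le\rho}\rho\cdot l^{-2-s}\,\frac{l^{2+s}}{\rho^2}+\sum_{l>\rho}l\,\Big(\frac l\rho\Big)^{s/2}l^{-2-s}\rho^s\Big)\le C\,\EE_{2\rho}.
\]
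This completes the proof of Lemma~\ref{lem:cutoff}.

\begin{thebibliography}{99}

\bibitem{ABL} F.~Aurzada, V.~Betz, M.~Lifshits. Universal break law for chains of Brownian particles with nearest neighbour interaction. arXiv preprint, October 2020.

\bibitem{BAB} G.~Ben Arous, P.~Bourgade. Extreme gaps between eigenvalues of random matrices. {\it Ann. Probab.} 41 (2013).

\bibitem{BL} S.~G.~Bobkov, M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. {\it Geom. Funct. Anal.} 10 (2000).

\bibitem{Borell} C.~Borell. Convex measures on locally convex spaces. {\it Ark. Mat.} 12 (1974).

\bibitem{Bourgade} P.~Bourgade. Extreme gaps between eigenvalues of Wigner matrices. {\it J. Eur. Math. Soc.} 24 (2022).

\bibitem{Bou1} J.~Boursier. Optimal local laws and CLT for the circular Riesz gas. arXiv:2112.05881.

\bibitem{Bou2} J.~Boursier. Decay of correlations and thermodynamic limit for the circular Riesz gas. arXiv:2209.00396.

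\bibitem{BrL} H.~J.~Brascamp, E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\it J. Funct. Anal.} 22 (1976).

\bibitem{Cha} C.~Charlier. Largest gaps between bulk eigenvalues of unitary-invariant random Hermitian matrices. arXiv:2602.07524.

\bibitem{CE} D.~Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. {\it Canad. J. Math.} 69 (2017).

\bibitem{DV} D.~Dereudre, T.~Vasseur. Number-rigidity and $\beta$-circular Riesz gas. {\it Ann. Probab.} 51 (2023).

\bibitem{Dia} P.~Diaconis. Patterns in eigenvalues: the 70th Josiah Willard Gibbs lecture. {\it Bull. Amer. Math. Soc.} 40 (2003).

\bibitem{EY} L.~Erd\H{o}s, H.-T.~Yau. Gap universality of generalized Wigner and $\beta$-ensembles. {\it J. Eur. Math. Soc.} 17 (2015).

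\bibitem{FM} R.~Feng, S.~Muirhead. Poisson approximation of the largest gaps between zeros of a stationary Gaussian process. arXiv:2605.22146.

\bibitem{FW} R.~Feng, D.~Wei. Large gaps of CUE and GUE. arXiv:1807.02149.

\bibitem{FS} T.~Funaki, H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. {\it Comm. Math. Phys.} 185 (1997).

\bibitem{Get} R.~K.~Getoor. First passage times for symmetric stable processes in space. {\it Trans. Amer. Math. Soc.} 101 (1961).

\bibitem{Joh} S.~G.~G.~Johnston. Log-concavity and concentration bounds for $\beta$-ensemble gaps. arXiv:2601.04869.

\bibitem{Kal} O.~Kallenberg. {\it Random Measures}, 3rd ed. Akademie-Verlag and Academic Press, 1983.

\bibitem{LLM} B.~Landon, P.~Lopatto, J.~Marcinek. Comparison theorem for some extremal eigenvalue statistics. {\it Ann. Probab.} 48 (2020).

\bibitem{Lewin} M.~Lewin. Coulomb and Riesz gases: the known and the unknown. {\it J. Math. Phys.} 63 (2022), 061101.

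\bibitem{VV} B.~Valk\'o, B.~Vir\'ag. Large gaps between random eigenvalues. {\it Ann. Probab.} 38 (2010), 1263--1279.

\bibitem{Wid} K.-O.~Widman. H\"older continuity of solutions of elliptic systems. {\it Manuscripta Math.} 5 (1971).

\end{thebibliography}

\end{document}
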